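\documentclass[11pt,a4paper,twoside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{Sharp thin-shell concentration in arbitrary Orlicz balls\\ via Gibbs measures and large coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
We determine the rate at which a uniform random vector in a high-dimensional Orlicz ball concentrates in a thin shell. No growth or smoothness of the Orlicz function is assumed. For both tails we find the exponent, including its leading constant, for all deviations beyond the scale of the central limit theorem, up to any fixed fraction of the circumradius. The upper tail results from a competition between a collective Gaussian fluctuation and the appearance of large coordinates. We locate the threshold between the two mechanisms and, below it, compute the probability up to a factor $1+o(1)$. This removes the growth condition from the thin-shell estimate of Alonso-Guti\'errez and Prochno and replaces its exponent by the optimal one, which is strictly larger. We also obtain the first correction terms for the isotropic constant.
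\end{abstract}

\section{Introduction and main results}

A recurring theme of asymptotic geometric analysis is that convexity can take over the role played by independence in classical probability. A central example is the concentration of an isotropic log-concave random vector in a thin Euclidean shell, which lies behind the central limit theorem for convex bodies \cite{ABP,K}. The general theory has advanced greatly in recent years. Klartag and Lehec \cite{KL} proved the thin-shell conjecture, Chen and Klartag \cite{CK} found the best constant in the variance bound, and Brazitikos and Milman \cite{BM} deduced Gaussian estimates for deviations below the mean. A proof of the Kannan--Lov\'asz--Simonovits conjecture is presented in \cite{BKL}. These results hold for all bodies at once, and so they do not identify the rate of concentration of a given one.

For $\ell_p^n$ balls such rates are accessible through a representation by independent random variables, see \cite{KPT1,KPT2}. For Orlicz balls, Kabluchko and Prochno \cite{KP} and Barthe and Wolff \cite{BW} showed that Gibbs measures can serve as a substitute. Let $X_n$ be uniformly distributed on an Orlicz ball with Orlicz function $M$, let $Z$ follow the associated Gibbs distribution, and let $L^2=\E[Z^2]$. Alonso-Guti\'errez and Prochno \cite[Theorem B]{AP} proved that if $M\in\Omega(x^2)$, that is, $\liminf_{x\to\infty}M(x)/x^2>0$, and if $n^{-1/2}\ll t_n\ll1$, then
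\begin{equation}\label{eq:AP}
\Pro\left[\bigg|\frac{\|X_n\|_2^2}{n}-L^2\bigg|\ge t_n\right]\le C\sqrt n\,\exp\left(-(1+o(1))\frac{nt_n^2}{2\Var[Z^2]}\right).
\end{equation}
They obtained the same bound for $M(x)=|x|^p$, $1\le p<2$, in a restricted range of $t_n$. Kim, Liao, and Ramanan \cite{KLR} proved a large deviation principle for $\|X_n\|_2/\sqrt n$ when $M$ is superquadratic. The closest later work is that of Fr\"uhwirth and Prochno \cite{FP}. For piecewise $C^2$ functions $M$ they proved a central limit theorem with a Berry--Esseen bound and, if $M\in\Omega(x^2)$, exact asymptotics for \emph{fixed} $t$ in a suitable interval.

These results leave open the true exponent in \eqref{eq:AP} and, apart from $\ell_p^n$ balls, the behaviour of the tails when $M\notin\Omega(x^2)$. In this paper we settle both questions.

\subsection{The main results}

Throughout, $M:\R\to[0,\infty)$ is an Orlicz function, i.e., it is even, convex, and vanishes exactly at $0$. We fix $R>0$ and let $X_n$ be uniformly distributed on
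\[
B_n=B_M^n(nR):=\Big\{x\in\R^n:\sum_{i=1}^nM(x_i)\le nR\Big\}.
\]
\emph{We always assume that $M$ is not a multiple of $x^2$.} In that excluded case $B_n$ is a Euclidean ball and the law of $\|X_n\|_2$ is explicit. We write $a_n\sim b_n$ if $a_n/b_n\to1$ and $a_n\ll b_n$ if $a_n/b_n\to0$.

Let $\beta>0$ be the unique number for which a random variable $Z$ with Gibbs density $p_M\propto e^{-\beta M}$ satisfies $\E[M(Z)]=R$. Put
\[
L^2:=\E[Z^2],\qquad v:=\Var[M(Z)],\qquad \gamma:=\frac{\Cov(M(Z),Z^2)}{v},\qquad \sigma^2:=\Var\big[Z^2-\gamma M(Z)\big].
\]
Since $M(Z)$ and $Z^2$ are strictly increasing functions of $|Z|$, we have $\gamma>0$. Hence
\[
0<\sigma^2=\Var[Z^2]-\gamma^2v<\Var[Z^2].
\]
The cost of producing a squared Euclidean length $y>0$ with large coordinates is measured by
\[
G(y):=\inf\Big\{\sum_{i=1}^kM(x_i):\ k\in\N,\ x_1,\dots,x_k\ge1,\ \sum_{i=1}^kx_i^2\ge y\Big\},\qquad G(0):=0.
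\]
Sharing a deviation $u$ optimally between the bulk and the large coordinates leads to
\[
J_n(u):=\inf_{0\le y\le u}\left\{\frac{(u-y)^2}{2\sigma^2n}+\beta G(y)\right\}.
\]
Our first result gives the exact exponent in \eqref{eq:AP} for every Orlicz function.

\begin{thmalpha}\label{thm:A}
Let $n^{-1/2}\ll t_n\ll1$. Then, as $n\to\infty$,
\[
-\log\Pro\big[\|X_n\|_2^2\le n(L^2-t_n)\big]\sim\frac{nt_n^2}{2\sigma^2},\qquad
-\log\Pro\big[\|X_n\|_2^2\ge n(L^2+t_n)\big]\sim J_n(nt_n).
\]
Consequently,
\[
\Pro\left[\bigg|\frac{\|X_n\|_2^2}{n}-L^2\bigg|\ge t_n\right]=e^{-(1+o(1))J_n(nt_n)}.
\]
If $M\in\Omega(x^2)$, or if $t_n\ll n^{-1/3}$, then $J_n(nt_n)=nt_n^2/(2\sigma^2)$ for all large $n$.
\end{thmalpha}

Thus the factor $\sqrt n$ in \eqref{eq:AP} can be dropped, and the constant in its exponent is never optimal. In general, $J_n(u)$ is of order $\min\{u^2/n,G(u)\}$, and by Lemma \ref{lem:G} below $G(u)$ is within a factor $2$ of $u\min_{1\le x\le\sqrt u}M(x)/x^2$.

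To remove the restriction $t_n\ll1$ we need some more notation. Let $h(f):=-\int f\log f$ be the entropy of a probability density $f$, and let
\[
s(r):=\min_{a>0}\Big\{ar+\log\int_\R e^{-aM(x)}\,dx\Big\}\quad(r>0),\qquad s(r):=-\infty\quad(r\le0).
\]
For $K\in(0,\infty]$ and $q>0$ define
\[
I_K(q):=s(R)-\sup\Big\{h(f):\ f=0\text{ outside }[-K,K],\ \int Mf\le R,\ \int x^2f=q\Big\},
\]
where $f$ runs over probability densities, and put $I:=I_\infty$. Finally, let $\rho_n:=\max_{x\in B_n}\|x\|_2$ and
\[
J_n^*(u):=\inf_{0\le y\le u}\left\{\frac{(u-y)^2}{2\sigma^2n}+n\Big[s(R)-s\Big(R-\frac{G(y)}n\Big)\Big]\right\}.
\]

\begin{thmalpha}\label{thm:B}
Let $t_n\gg n^{-1/2}$. Then the following holds as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $t_n<L^2$, then $-\log\Pro\big[\|X_n\|_2^2\le n(L^2-t_n)\big]\sim nI(L^2-t_n)$.
\item[(ii)] If $n(L^2+t_n)\le(1-\varepsilon)\rho_n^2$ for some fixed $\varepsilon>0$, then
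\[
-\log\Pro\big[\|X_n\|_2^2\ge n(L^2+t_n)\big]\sim
\begin{cases}nI(L^2+t_n)&:\ M\in\Omega(x^2),\\ J_n^*(nt_n)&:\ M\notin\Omega(x^2).\end{cases}
\]
\end{enumerate}
\end{thmalpha}

For fixed $t$, the cases governed by $I$ overlap with \cite{FP,KLR}. Part (ii) is false with $\varepsilon=0$ (see Section \ref{sec:lp}), and we do not study the boundary layer $\|X_n\|_2=(1-o(1))\rho_n$.

The next result goes beyond the logarithmic scale. Whether large coordinates matter is decided by the explicit quantity
\[
\Theta_n:=\max_{1\le x\le\sqrt{nt_n}}\frac{x^2(2nt_n-x^2)}{2\sigma^2n\,\beta M(x)}.
\]
We denote the standard Gaussian tail by $\overline\Phi$ and put $\Psi(z):=e^{z^2/2}\,\overline\Phi(z)$.

\begin{thmalpha}\label{thm:C}
Let $t_n\to0$ be such that $z_n:=t_n\sqrt n/\sigma$ satisfies $\liminf z_n>0$, and let $K_n:=n^{1/5}$.
\begin{enumerate}
\item[(i)] The relations
\begin{equation}\label{eq:exact}
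\Pro\big[\pm(\|X_n\|_2^2-nL^2)\ge nt_n\big]\sim\Psi(z_n)\,e^{-nI_{K_n}(L^2\pm t_n)},\qquad nI_{K_n}(L^2\pm t_n)=\frac{z_n^2}2+O(nt_n^3),
\end{equation}
always hold with the minus sign, and they hold with the plus sign if $\limsup\Theta_n<1$. For the minus sign, and for both signs if $M\in\Omega(x^2)$, one may replace $I_{K_n}$ by $I$.
\item[(ii)] If $\liminf\Theta_n>1$, then there is $c>0$ such that, for all large $n$,
\[
\Pro\big[\|X_n\|_2^2-nL^2\ge nt_n\big]\ge e^{-(1-c)z_n^2/2}.
\]
\end{enumerate}
In particular, for every $M$ and every sequence $0\le z_n\ll n^{1/6}$,
\begin{equation}\label{eq:zone}
\Pro\big[\pm(\|X_n\|_2^2-nL^2)\ge z_n\sigma\sqrt n\,\big]\sim\overline\Phi(z_n).
\end{equation}
\end{thmalpha}

The exponent $1/6$ cannot be increased for the cross-polytope. Our last result answers the question, raised in \cite{AP}, of how fast $n^{-1}\E\|X_n\|_2^2$ tends to $L^2$. It also refines the limit of the isotropic constant found in \cite[Theorem A]{AP}.

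\begin{thmalpha}\label{thm:D}
Let $\xi:=M(Z)-R$, $\zeta:=Z^2-L^2-\gamma\xi$, and $\kappa:=-\frac\gamma\beta-\frac{\E[\zeta\xi^2]}{2v}$. Then
\[
\E\|X_n\|_2^2=nL^2+\kappa+o(1),
\]
and the isotropic constant of $B_n$ is
\[
L_{B_n}=Le^{-s(R)}\left(1+\frac{\log(2\pi\beta^2vn)+\kappa/L^2}{2n}+o\Big(\frac1n\Big)\right).
\]
Moreover, Theorem \ref{thm:A} and \eqref{eq:zone} remain true with $\E\|X_n\|_2^2$ in place of $nL^2$.
\end{thmalpha}

Let us indicate the origin of the methods. The passage to Gibbs measures is taken from \cite{KP,AP}, and a two-parameter exponential tilt was used for Orlicz balls in \cite{FP}. We combine a truncated version of this tilt with a local limit theorem in the style of Stone \cite{St}, which needs no smoothness of $M$. The competition between Gaussian behaviour and a big jump goes back to Nagaev \cite{Na} for sums of independent Weibull-like variables; see \cite{BKLP} for the rate function at the transition, and \cite{Ch,SEM} for condensation caused by a linear constraint. In our setting $M(x)/x^2$ may oscillate, so that a single jump need not be optimal. This is why $G(y)$ appears in place of $M(\sqrt y)$.

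\begin{rmk}
The lower bound of \cite[Theorem C]{AP}, as stated in the arXiv version of November 2020, cannot hold. With $t_n=n^{-1/10}$ and $r_n=n^{2/3}$ it bounds the probability from below by $e^{-O(n^{2/3})}$, whereas \eqref{eq:AP} bounds it from above by $e^{-cn^{4/5}}$. The reason is that the rate function obtained in its proof is infinite on the set to which it is applied. Theorem \ref{thm:A} provides the correct lower bound.
\end{rmk}

\section{Preliminaries}

Constants $c,C>0$ and error terms may depend on $M$, $R$, and on parameters that have been fixed, but not on $n$. All arguments work along any sequence of dimensions tending to infinity, so we may pass to subsequences. Replacing $(M,R)$ by $(\beta M,\beta R)$ changes neither $B_n$ nor the assertions. \emph{Until Section \ref{sec:lp} we therefore assume $\beta=1$.}

\subsection{Orlicz balls and Gibbs measures}

By convexity, $M(x)\ge M(1)x$ for $x\ge1$. Hence
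\[
m(K):=\inf_{1\le x\le K}\frac{M(x)}{x^2}\ge\frac{M(1)}K,
\]
and $M\in\Omega(x^2)$ if and only if $m(\infty)>0$. On $(0,\infty)$ the function $s$ is concave, strictly increasing and differentiable, with $s'(R)=1$ and $s(R)=h(p_M)$. We use the volume asymptotics of \cite[Theorem A]{KP} (see also \cite[Theorem 1.1]{BW}):
\begin{equation}\label{eq:vol}
\vol_n(B_n)\sim\frac{e^{ns(R)}}{\sqrt{2\pi vn}},\qquad \frac1n\log\vol_n\big(B_M^n(nr)\big)\to s(r)\quad\text{for every }r>0.
\end{equation}
Let $Z_1,Z_2,\dots$ be independent copies of $Z$ and $S:=\sum_{i=1}^n(M(Z_i)-R)$. Since $\prod_ip_M(Z_i)=e^{-ns(R)-S}$, for every Borel set $A\subset\R^n$,
\begin{equation}\label{eq:change}
\Pro[X_n\in A]=\frac{e^{ns(R)}}{\vol_n(B_n)}\,\E\big[e^S\one_{\{S\le0\}}\one_A(Z_1,\dots,Z_n)\big].
\end{equation}
The factor in front of the expectation is at most $C\sqrt n$. In particular,
\begin{equation}\label{eq:max}
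\Pro\big[\|X_n\|_\infty>K\big]\le Cn^{3/2}e^{-cK}\qquad(K\ge1).
\end{equation}

Put $\xi:=M(Z)-R$ and $\eta:=Z^2-L^2$, and let $\Sigma$ be the covariance matrix of $(\xi,\eta)$. Then $\det\Sigma=v\sigma^2$ and $(\Sigma^{-1})_{22}=\sigma^{-2}$. If $|\E e^{i(\theta_1\xi+\theta_2\eta)}|=1$, then the continuous function $\theta_1M(x)+\theta_2x^2$ takes its values in a discrete set, so it vanishes identically. As $M$ is not quadratic, this forces $\theta=0$.

\subsection{The cost of large coordinates}

The function $G$ is clearly non-decreasing and subadditive. Its further properties come from convexity of $M$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] For $y\ge1$ we have $y\,m(\sqrt y)\le G(y)\le2y\,m(\sqrt y)$. In particular, $G(y)\ge M(1)\sqrt y$, and $G(y)=o(y)$ as $y\to\infty$ if $M\notin\Omega(x^2)$.
\item[(b)] For $y\ge0$ and $\delta\in(0,1)$ we have $G(\delta y)\le\sqrt\delta\,G(y)+M(1)$. In particular, $G(y_n')\sim G(y_n)$ whenever $y_n'\sim y_n\to\infty$.
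\item[(c)] Let $M\notin\Omega(x^2)$ and $y_n\to\infty$. Then there are $k_n=o(G(y_n))$ and cubes $Q_n\subset\R^{k_n}$ of volume one on which $\|x\|_2^2\ge y_n$ and $\sum_iM(x_i)\le(1+o(1))G(y_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider a family $(x_i)$ that is admissible for $G(y)$. If some $x_i$ exceeds $\sqrt y$, its cost is at least $M(\sqrt y)\ge y\,m(\sqrt y)$. Otherwise it is at least $m(\sqrt y)\sum x_i^2\ge y\,m(\sqrt y)$. For the upper bound take $\lceil y/x^2\rceil\le2y/x^2$ copies of a point $x$ attaining $m(\sqrt y)$.

(b) Multiply an admissible family by $\sqrt\delta$, and note that $M(\sqrt\delta x_i)\le\sqrt\delta M(x_i)$. Let $\sum'$ denote summation over those $i$ with $\sqrt\delta x_i<1$. Then
\[
w:=\sum\nolimits'\delta x_i^2\le\sqrt\delta\sum\nolimits'x_i\le\frac{\sqrt\delta}{M(1)}\sum\nolimits'M(x_i).
\]
Replacing these members by $\lceil w\rceil$ ones proves the inequality. By subadditivity it gives $G((1+\delta)y)\le(1+\sqrt\delta)G(y)+M(1)$, and the second claim follows.

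(c) Fix $\delta\in(0,1)$ and $K>1$ with $(1+\delta)(1-1/K)^2>1$. By (a) and (b) there is an admissible family for $(1+\delta)y_n$ of cost $w\le(1+\sqrt\delta)G(y_n)+C=o(y_n)$. Its members in $[1,K]$ contribute at most $w/m(K)=o(y_n)$ to the sum of squares, and we discard them. At most $w/M(K)$ members remain. On the cube $\prod_i[x_i-1,x_i]$ formed from them the cost is at most $w$, and the squared norm is at least $(1-1/K)^2(1+\delta-o(1))y_n\ge y_n$. Now let $\delta\to0$ and $K\to\infty$ sufficiently slowly.
\end{proof}

\subsection{A local limit theorem}

We need Stone's theorem \cite{St} for triangular arrays and recall the standard proof.

\begin{lemma}\label{lem:LLT}
Let $V_n$ be centered random vectors in $\R^d$ with $\sup_n\E\|V_n\|_2^3<\infty$ that converge in distribution to $V$. Assume $|\E e^{i\langle\theta,V\rangle}|<1$ for $\theta\ne0$, and let $g$ be the centered Gaussian density with the covariance of $V$. If $U_n$ is a sum of $n$ independent copies of $V_n$, then for every cube $Q$,
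\[
\sup_{z\in\R^d}\Big|n^{d/2}\,\Pro[U_n\in z+Q]-\vol_d(Q)\,g(z/\sqrt n)\Big|\to0.
\]
\end{lemma}

\begin{proof}
The characteristic functions $\chi_n$ of $V_n$ converge locally uniformly. Together with the moment bound this shows that, on any fixed compact set, $|\chi_n(\theta)|\le e^{-c\|\theta\|_2^2}$ for large $n$. Moreover, $\chi_n(\theta/\sqrt n)^n$ converges to the characteristic function of $g$. Let $f$ be continuous and integrable with compactly supported Fourier transform. Then
\[
n^{d/2}\,\E f(U_n-z)=\frac1{(2\pi)^d}\int\widehat f(\theta/\sqrt n)\,e^{-i\langle\theta,z\rangle/\sqrt n}\chi_n(\theta/\sqrt n)^n\,d\theta=g(z/\sqrt n)\int f+o(1),
\]
uniformly in $z$, by dominated convergence. Finally, $\one_Q$ can be enclosed between two such functions whose integrals are arbitrarily close.
\end{proof}

\section{Exact asymptotics below the threshold}

For $K\in[1,\infty]$ and $\theta\in\R^2$ let $\Lambda_K(\theta):=\log\E\big[e^{\theta_1\xi+\theta_2\eta}\one_{\{|Z|\le K\}}\big]$. Fix $\delta\in(0,1)$, and suppose that $\|\theta\|_2\le\delta/2$ and $\theta_2x^2\le(1-\delta)M(x)$ for $1\le x\le K$. Along the segment from $0$ to $\theta$ the integrand, including the density $p_M$, is at most $Ce^{-\delta M(x)/2}$. So the third derivatives of $\Lambda_K$ are bounded there. The truncation changes the value and the first two derivatives at $0$ by $O(e^{-cK})$, and Taylor's formula gives
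\begin{equation}\label{eq:taylor}
\Lambda_K(\theta)=\tfrac12\langle\Sigma\theta,\theta\rangle+O\big(\|\theta\|_2^3+e^{-cK}\big).
\end{equation}

We first construct a Gibbs density with prescribed moments. In the next two statements $t_n$ may be negative.

\begin{lemma}\label{lem:tilt}
Let $0\neq t_n\to0$, $r_n=R+O(t_n^2)$ and $|t_n|^{-1/4}\le K_n\le\infty$. Assume that, for some $\delta\in(0,1)$,
\begin{equation}\label{eq:H}
\frac{t_nx^2}{\sigma^2}\le(1-\delta)M(x)\qquad\text{for }1\le x\le K_n.
\end{equation}
Then, for large $n$, there are probability densities $f_n(x)=e^{-a_nM(x)+\lambda_nx^2-\psi_n}\one_{\{|x|\le K_n\}}$ with $a_n\to1$ and $\lambda_n\sim t_n/\sigma^2$ such that $\int Mf_n=r_n$, $\int x^2f_n=L^2+t_n$, and
\[
h(f_n)=s(R)+(r_n-R)-\frac{t_n^2}{2\sigma^2}+O(|t_n|^3).
\]
If $r_n=R$, then $I_{K_n}(L^2+t_n)=s(R)-h(f_n)$.
\end{lemma}

\begin{proof}
Let $w:=(r_n-R,t_n)$ and $\theta^*:=\Sigma^{-1}w$, so that $\theta_2^*=t_n/\sigma^2+O(t_n^2)$. For a large constant $C_0$, the point $\theta^*$ lies in
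\[
D_n:=\big\{\theta:\ \|\theta\|_2\le C_0|t_n|,\ 0\le\theta_2/t_n\le(1+\delta)/\sigma^2\big\}
\]
at distance at least $c|t_n|$ from the boundary. For $\theta\in D_n$ we have $\theta_2x^2\le(1-\delta^2)M(x)$ on $[1,K_n]$. So \eqref{eq:taylor} yields, uniformly on $D_n$,
\[
\Lambda_{K_n}(\theta)-\langle\theta,w\rangle=\tfrac12\langle\Sigma(\theta-\theta^*),\theta-\theta^*\rangle-\tfrac12\langle\Sigma^{-1}w,w\rangle+O(|t_n|^3).
\]
The minimum over $D_n$ is therefore attained at an interior point $\theta=\theta^*+O(|t_n|^{3/2})$, where $\nabla\Lambda_{K_n}(\theta)=w$. With $a_n:=1-\theta_1$ and $\lambda_n:=\theta_2$, this equation says that $f_n$ has the required moments. Furthermore,
\[
h(f_n)=s(R)+(r_n-R)+\Lambda_{K_n}(\theta)-\langle\theta,w\rangle,
\]
and $\langle\Sigma^{-1}w,w\rangle=t_n^2/\sigma^2+O(|t_n|^3)$. Finally, let $r_n=R$ and let $f$ compete in the definition of $I_{K_n}(L^2+t_n)$. Gibbs' inequality and $a_n>0$ give $h(f)\le-\int f\log f_n\le h(f_n)$.
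\end{proof}

\begin{prop}\label{prop:volume}
In the situation of Lemma \ref{lem:tilt} assume that $z_n:=|t_n|\sqrt n/\sigma$ satisfies $\liminf z_n>0$. Let $A_n$ be the set of all $x\in[-K_n,K_n]^n$ with $\sum_iM(x_i)\le nr_n$ and $t_n\big(\|x\|_2^2-n(L^2+t_n)\big)\ge0$. Then
\[
\vol_n(A_n)\sim\frac{\Psi(z_n)}{\sqrt{2\pi vn}}\,e^{nh(f_n)}.
\]
In particular, $\vol_n(A_n)\ge cn^{-1}e^{nh(f_n)}$.
\end{prop}

\begin{proof}
Let $(U,U')$ be the sum of $n$ independent copies of $(M(x)-r_n,\,x^2-L^2-t_n)$, where $x$ has density $f_n$. Changing the measure gives
\[
\vol_n(A_n)=e^{nh(f_n)}\mathcal E_n,\qquad \mathcal E_n:=\E\big[e^{a_nU-\lambda_nU'}\one_{\{U\le0,\ \lambda_nU'\ge0\}}\big].
\]
Since $f_n\to p_M$ pointwise and $f_n\le Ce^{-cM}$, Lemma \ref{lem:LLT} applies with $V=(\xi,\eta)$. Partition the quadrant in question into squares of a fixed side length $\varepsilon$. The exponential weight varies by a factor $e^{O(\varepsilon)}$ on each square, and its integral over the quadrant is $1/(a_n|\lambda_n|)$. Summing over the squares, and using that $g$ is Lipschitz and even, we obtain
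\[
\mathcal E_n=\frac{1+O(\varepsilon)}n\int_{-\infty}^0\int_0^\infty e^{a_nx-|\lambda_n|y}\,g\Big(0,\frac y{\sqrt n}\Big)\,dy\,dx+o\Big(\frac1{n|\lambda_n|}\Big).
\]
Here $g(0,y)=(2\pi\sigma\sqrt v)^{-1}e^{-y^2/(2\sigma^2)}$. So the main term equals $(1+O(\varepsilon))\Psi(z_n')/(a_n\sqrt{2\pi vn})$ with $z_n':=\sigma\sqrt n|\lambda_n|\sim z_n$. The function $\Psi$ is continuous and positive, and $\Psi(z)\sim(z\sqrt{2\pi})^{-1}$ as $z\to\infty$. Hence $\Psi(z_n')\sim\Psi(z_n)$, and the main term is of order $1/(n|\lambda_n|)$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

The following estimate controls the bulk and the large coordinates simultaneously. For $K\ge1$ and $x\in\R^n$ write
\begin{equation}\label{eq:TYW}
T:=\sum_{|x_i|\le K}x_i^2-nL^2,\qquad Y:=\sum_{|x_i|>K}x_i^2,\qquad W:=\sum_{|x_i|>K}M(x_i).
\end{equation}
Then $T+Y=\|x\|_2^2-nL^2$ and $W\ge G(Y)$.

\begin{lemma}\label{lem:chernoff}
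Let $\log n\ll H_n\ll n$, $\tau:=\sqrt{H_n/n}$ and $K:=\tau^{-1/2}$. Then, with $T$ and $W$ evaluated at $X_n$,
\[
\Pro\left[\frac{T_+^2}{2\sigma^2n}+W\ge H_n\right]\le e^{-(1-o(1))H_n}.
\]
\end{lemma}

\begin{proof}
Fix $b\in(0,1)$ and let $0\le\lambda\le\sqrt2\,\tau/\sigma$. On $[1,K]$ we have $\lambda x^2\le C\tau^{1/2}M(x)$. So \eqref{eq:taylor} applies to $\theta=(-\gamma\lambda,\lambda)$, for which $\langle\Sigma\theta,\theta\rangle=\sigma^2\lambda^2$. Therefore
\[
\E\exp\Big(-\gamma\lambda\xi+\lambda\big(Z^2\one_{\{|Z|\le K\}}-L^2\big)+bM(Z)\one_{\{|Z|>K\}}\Big)\le e^{\Lambda_K(\theta)}+O(e^{-cK})= e^{\sigma^2\lambda^2/2+O(\tau^3)}.
\]
Since $e^S\one_{\{S\le0\}}\le e^{-\gamma\lambda S}$ and $n\tau^3+\log n=o(H_n)$, formula \eqref{eq:change} gives
\begin{equation}\label{eq:mgf}
\E\,e^{\lambda T(X_n)+bW(X_n)}\le e^{n\sigma^2\lambda^2/2+o(H_n)}.
\end{equation}
Fix $N\in\N$. For $0\le j\le N$ put $T_j:=\sqrt{2\sigma^2nH_nj/N}$ and $\lambda_j:=T_j/(\sigma^2n)$. On the event in the lemma, let $j$ be the largest index with $T_j\le T_+$. Then $\lambda_jT\ge\lambda_jT_j$ and $W\ge(1-\frac{j+1}N)H_n$. By \eqref{eq:mgf} and Markov's inequality, for each $j$ the probability that these two inequalities hold is at most
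\[
\exp\Big(-\frac jNH_n-b\Big(1-\frac{j+1}N\Big)H_n+o(H_n)\Big)\le\exp\Big(-b\Big(1-\frac1N\Big)H_n+o(H_n)\Big).
\]
Sum over $j$, and then let $N\to\infty$ and $b\to1$.
\end{proof}

For $u=nt_n$ we shall repeatedly use the function
\[
F(y):=\frac{u^2-(u-y)_+^2}{2\sigma^2n},\qquad y\ge0.
\]
It is non-decreasing and concave with $F(0)=0$, hence subadditive, and $F(u)=nt_n^2/(2\sigma^2)$. As $F$ is constant on $[u,\infty)$ and $F(y)\le t_ny/\sigma^2$, we have
\begin{equation}\label{eq:Theta}
\Theta_n=\max_{x\ge1}\frac{F(x^2)}{M(x)}\le\frac{t_n}{\sigma^2m(\sqrt u)}\le C\sqrt{nt_n^3}.
\end{equation}
Subadditivity then gives
\begin{equation}\label{eq:FG}
F(y)\le\Theta_nG(y)\quad\text{for all }y\ge0,\qquad\text{while}\qquad J_n(u)=\inf_{0\le y\le u}\{F(u)-F(y)+G(y)\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:C} (i) and of \eqref{eq:zone}]
For the lower tail, and for the upper tail if $M\in\Omega(x^2)$, condition \eqref{eq:H} holds for $\pm t_n$ on all of $[1,\infty)$. So the version of \eqref{eq:exact} with $I$ follows from Lemma \ref{lem:tilt}, Proposition \ref{prop:volume} (both with $r_n=R$ and no truncation), and \eqref{eq:vol}.

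We turn to the version with $K_n=n^{1/5}$. For the lower tail put $K_n':=\infty$. For the upper tail choose $\delta\in(0,1)$ with $\Theta_n\le1-\delta$ for large $n$, and put $K_n':=\sqrt{\delta u}\gg K_n$. Then
\begin{equation}\label{eq:dom}
\frac{t_nx^2}{\sigma^2}\le\frac{F(x^2)}{1-\delta/2}\le\Big(1-\frac\delta2\Big)M(x)\qquad\text{for }1\le x\le K_n'.
\end{equation}
In both cases Lemma \ref{lem:tilt} applies to $\pm t_n$, $r_n=R$ and $K_n$, and gives the second relation in \eqref{eq:exact}. We split the deviation event according to the size of $\|x\|_\infty$.

By Proposition \ref{prop:volume} and \eqref{eq:vol}, the part with $\|x\|_\infty\le K_n$ has probability
\[
P_n\sim\Psi(z_n)e^{-nI_{K_n}(L^2\pm t_n)}=e^{-(1+o(1))F(u)+O(\log n)}.
\]
It remains to show that the rest has probability $o(P_n)$.

Let $\tilde f_n(x):=e^{-a_nM(x)+\lambda_nx^2-\psi_n}$ for all $x\in\R$. At every point of $B_n$ in the deviation event we have $\prod_i\tilde f_n(x_i)\ge e^{-nh(f_n)}$. So the part with $K_n<\|x\|_\infty\le K_n'$ has volume at most
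\[
e^{nh(f_n)}\big((1+\varepsilon_n)^n-1\big),\qquad\text{where}\quad\varepsilon_n:=\int_{K_n<|x|\le K_n'}\tilde f_n\le Ce^{-cK_n}.
\]
Here we used $\lambda_n<0$ for the lower tail and \eqref{eq:dom} for the upper tail. This volume is $o(n^{-1}e^{nh(f_n)})$ and thus negligible.

The part with $\|x\|_\infty>K_n'$ occurs only for the upper tail. If $u\le n^{3/5}$, it is negligible by \eqref{eq:max}, because $\sqrt u\gg F(u)+\log n$. If $u>n^{3/5}$, apply Lemma \ref{lem:chernoff} with $H_n:=(1+\delta^2)F(u)$. The level $K$ in that lemma is of order $t_n^{-1/2}\ll K_n'$. Hence $Y\ge\delta u$ and $T_+\ge(u-Y)_+$ on the event under consideration. By \eqref{eq:FG} we have $W\ge G(Y)\ge(1+\delta)F(Y)$, and so
\[
\frac{T_+^2}{2\sigma^2n}+W\ge F(u)+\delta F(Y)\ge F(u)+\delta F(\delta u)\ge H_n.
\]
This part therefore has probability at most $e^{-(1+\delta^2-o(1))F(u)}=o(P_n)$, which proves (i).

If $z_n\ll n^{1/6}$, then $nt_n^3\to0$, and $\Theta_n\to0$ by \eqref{eq:Theta}. So \eqref{eq:zone} holds when $\liminf z_n>0$. The case $z_n\to0$ follows by monotonicity from the case of a small constant $z$, applied to both tails.
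\end{proof}

\section{Large coordinates and the exponent for moderate deviations}

We now show that the estimate of Lemma \ref{lem:chernoff} is attained. The following statement does not require $u_n\ll n$, which will be useful in the next section.

\begin{prop}\label{prop:jump}
Let $M\notin\Omega(x^2)$ and $u=u_n\ge n^{3/5}$, and assume that $J:=J_n(u)=o(n)$. Then
\[
-\log\Pro\big[\|X_n\|_2^2\ge nL^2+u\big]\sim J.
\]
\end{prop}

\begin{proof}
Note that $J\ge\min\{u^2/(8\sigma^2n),G(u/2)\}\ge cn^{1/5}$. Put $\tau:=\sqrt{J/n}$.

Suppose that $\|x\|_2^2\ge nL^2+u$. In the notation \eqref{eq:TYW}, the number $y:=(u-T_+)_+\in[0,u]$ satisfies $y\le Y$ and $u-y\le T_+$. Hence $T_+^2/(2\sigma^2n)+W\ge J$, and Lemma \ref{lem:chernoff} gives the upper bound on the probability.

For the lower bound choose $y\in[0,u]$ with $(u-y)^2/(2\sigma^2n)+G(y)\le J+1$. Apply Lemma \ref{lem:G} (c) to $y+\log n$, and note that $G(y+\log n)\le G(y)+O(\log n)$. We obtain $k=o(J)$ and a unit cube $Q\subset\R^k$ on which $\|x\|_2^2\ge y$ and $\sum_iM(x_i)\le w$, where $w=G(y)+o(J)$.

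Fix $\delta\in(0,1)$ and put $\ell:=u-y+\delta\sqrt{nJ}$, which is of order $n\tau$. Define $n'$, $r'$, $t'$ by
\[
n':=n-k,\qquad n'r'=nR-w,\qquad n'(L^2+t')=nL^2+\ell.
\]
Then $t'\sim\ell/n$ is of order $\tau$, and $r'-R=(kR-w)/n'=O(\tau^2)$. Condition \eqref{eq:H} holds with the truncation level $(t')^{-1/2}$. So Proposition \ref{prop:volume} applies in dimension $n'$. It provides a set $A'\subset\R^{n'}$ on which $\sum_iM(x_i)\le nR-w$ and $\|x\|_2^2\ge nL^2+\ell$, with
\begin{align*}
\log\vol_{n'}(A')&\ge n's(R)+(kR-w)-\frac{n't'^2}{2\sigma^2}-O(n\tau^3+\log n)\\
&=ns(R)-G(y)-\frac{\ell^2}{2\sigma^2n}-o(J)\ \ge\ ns(R)-(1+C\delta+o(1))J,
\end{align*}
where $C$ does not depend on $\delta$. The product $Q\times A'$ lies in $B_n$, and $\|x\|_2^2\ge nL^2+u$ on it. Divide its volume by $\vol_n(B_n)$, use \eqref{eq:vol}, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
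Since $\log\Psi(z)=o(z^2)$ as $z\to\infty$, the lower tail follows from Theorem \ref{thm:C} (i). Let $u=nt_n$. If $M\in\Omega(x^2)$ or $t_n\ll n^{-1/3}$, then $\Theta_n\to0$ by \eqref{eq:Theta}. In this case $J_n(u)=F(u)$ for large $n$ by \eqref{eq:FG}, and the upper tail also follows from Theorem \ref{thm:C} (i). Passing to subsequences, we are left with $M\notin\Omega(x^2)$ and $u\ge n^{3/5}$. Here Proposition \ref{prop:jump} applies, because $J_n(u)\le F(u)=o(n)$. The two-sided statement follows since $J_n(u)\to\infty$ and $J_n(u)\le F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} (ii)]
By \eqref{eq:Theta} we have $t_n\ge cn^{-1/3}$, so Theorem \ref{thm:A} applies. It thus suffices to show that $J_n(u)\le(1-c)F(u)$. Choose $\delta\in(0,1/2)$ with $(1-\delta)\Theta_n\ge1+\delta$ for large $n$. Let $x\in[1,\sqrt u]$ attain $\Theta_n$, and put $k:=\lceil\delta u/x^2\rceil$ and $y:=kx^2$. Either $k=1$, or $y\le2\delta u$. In both cases $y\in[\delta u,u]$ and $F(y)\ge(1-\delta)kF(x^2)$. Therefore
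\[
G(y)\le kM(x)=\frac{kF(x^2)}{\Theta_n}\le\frac{F(y)}{1+\delta}.
\]
Since $F(y)\ge\delta F(u)$, formula \eqref{eq:FG} gives $J_n(u)\le\big(1-\frac{\delta^2}{1+\delta}\big)F(u)$.
\end{proof}

\section{The exponent for large deviations}

Let $q_*$ be the supremum of $\int x^2f$ over all bounded, compactly supported probability densities $f$ with $\int Mf\le R$. Lemma \ref{lem:tilt} with $t_n>0$ and $K_n=t_n^{-1/2}$ shows that $q_*>L^2$. If $M\in\Omega(x^2)$, then $x^2\le C(1+M(x))$, so $q_*<\infty$. Smoothing the empirical measure of the coordinates of an interior point of $B_n$ shows that $\rho_n^2\le nq_*$.

The function $I$ is convex and non-negative, and $I(L^2)=0$. So it is monotone on each side of $L^2$. Dilating the densities in the definition of $q_*$ shows that $I$ is finite, hence continuous, on $(0,q_*)$. The next lemma follows a classical entropy argument of Csisz\'ar \cite{Cs}.

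\begin{lemma}\label{lem:LDP}
Let $P_n(q)$ denote $\Pro[\|X_n\|_2^2\le nq]$ if $0<q<L^2$, and $\Pro[\|X_n\|_2^2\ge nq]$ if $L^2<q<q_*$. Then $P_n(q)\le C\sqrt n\,e^{-nI(q)}$ with $C$ independent of $q$, and $n^{-1}\log P_n(q)\to-I(q)$.
\end{lemma}

\begin{proof}
Let $A\subset B_n$ be the event in question. We may assume for the upper bound that it has positive volume. The coordinates of a uniform point of $A$ have a common density $f$. It satisfies $\int Mf\le R$, and its second moment $q'$ lies on the same side of $L^2$ as $q$ and at least as far away. By subadditivity of entropy,
\[
\log\vol_n(A)\le nh(f)\le n\big(s(R)-I(q')\big)\le n\big(s(R)-I(q)\big).
\]
Together with \eqref{eq:vol} this is the upper bound.

For the lower bound fix $\delta>0$. Take $q'\in(0,q_*)$ slightly farther from $L^2$ than $q$, take an almost optimal density for $I(q')$, and dilate it by a factor slightly smaller than $1$. This gives a density $f$ with $\int Mf<R$, with second moment strictly beyond $q$, and with $h(f)\ge s(R)-I(q)-\delta$. By the law of large numbers, the set of $x\in A$ with $\prod_if(x_i)\le e^{-n(h(f)-\delta)}$ has $f^{\otimes n}$-measure tending to one. Hence $\vol_n(A)\ge\frac12e^{n(s(R)-I(q)-2\delta)}$ for large $n$.
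\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $t_n$ converges in $[0,\infty]$.

\emph{The lower tail, and the upper tail for $M\in\Omega(x^2)$.} Lemma \ref{lem:tilt} with $K_n=\infty$ shows that, on the relevant side, $I(L^2\pm t)\sim t^2/(2\sigma^2)$ as $t\to0$. By convexity, $I$ is positive on that side. If $t_n\to0$, the claim is thus contained in Theorem \ref{thm:A}. If $L^2\pm t_n$ tends to a point of $(0,q_*)\setminus\{L^2\}$, it follows from Lemma \ref{lem:LDP}, monotonicity, and the continuity of $I$. In (ii) there is no other case, since $L^2+t_n\le(1-\varepsilon)q_*<\infty$.

In (i) it remains to consider $q_n:=L^2-t_n\to0$. Gaussian densities maximize entropy for a given second moment, so $I(q_n)\ge\frac12\log(1/q_n)-C\to\infty$. For large $n$ the event contains the cube $[-\sqrt{q_n},\sqrt{q_n}]^n\subset B_n$. With Lemma \ref{lem:LDP} we obtain, as required,
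\[
nI(q_n)-O(\log n)\le-\log P_n(q_n)\le\frac n2\log\frac1{q_n}+Cn\le nI(q_n)+C'n.
\]

\emph{The upper tail for $M\notin\Omega(x^2)$.} Let $u=nt_n$. We have $n[s(R)-s(R-w/n)]\ge w$ for $w\geq0$, with asymptotic equality if $w=o(n)$. So if $J_n(u)=o(n)$, then $J_n^*(u)\sim J_n(u)$, and the claim follows from Theorem \ref{thm:A} or Proposition \ref{prop:jump}.

We may therefore assume that $J_n(u)\ge cn$. Then $G(u)\ge cn$, and Lemma \ref{lem:G} (a) gives $\rho_n^2\ge u\gg n$. The coordinates of modulus at least $1$ of a farthest point of $B_n$ show that $G(\rho_n^2-n)\le nR$. For large $n$ we have $u\le(1-\varepsilon/2)(\rho_n^2-n)$, so Lemma \ref{lem:G} (b) yields $G(u)\le\sqrt{1-\varepsilon/2}\;nR+M(1)$. Hence we may assume that $G(u)/n\to\omega\in(0,R)$.

The choice $y=u$ shows that $J_n^*(u)=O(n)$. Almost optimal values of $y$ thus satisfy $u-y=O(n)=o(u)$, and therefore $G(y)\sim G(u)$. Consequently,
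\[
J_n^*(u)\sim n\big[s(R)-s(R-\omega)\big].
\]
By \eqref{eq:vol} it remains to prove that $A:=\{x\in B_n:\|x\|_2^2\ge nL^2+u\}$ satisfies $n^{-1}\log\vol_n(A)\to s(R-\omega)$.

Fix $K\ge1$ and $0<b<a$. On $A$ we have $W\ge G(u-nK^2)=(\omega+o(1))n$ in the notation \eqref{eq:TYW}. So $a\big(nR-\sum_iM(x_i)\big)+b\big(W-(\omega+o(1))n\big)\ge0$ on $A$. Integrating the exponential of this expression over $\R^n$ gives
\[
\limsup_{n\to\infty}\frac1n\log\vol_n(A)\le aR-b\omega+\log\int_\R e^{-aM(x)+bM(x)\one_{\{|x|>K\}}}\,dx.
\]
Let $K\to\infty$, then $b\to a$, and minimize over $a$. The resulting bound is $s(R-\omega)$.

Conversely, Lemma \ref{lem:G} (c), applied to $nL^2+u\sim u$, gives $k=o(n)$ and a unit cube $Q\subset\R^k$ on which $\|x\|_2^2\ge nL^2+u$ and $\sum_iM(x_i)\le(\omega+o(1))n$. For fixed $r\in(0,R-\omega)$ and large $n$, the set $A$ contains $Q\times B_M^{n-k}((n-k)r)$. By \eqref{eq:vol}, $\liminf n^{-1}\log\vol_n(A)\ge s(r)$. Letting $r\to R-\omega$ completes the proof.
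\end{proof}

\section{The radius of the shell and the isotropic constant}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $\phi(x):=e^x\one_{\{x\le0\}}$, and let $\zeta_1$ be the copy of $\zeta$ built from $Z_1$. By \eqref{eq:change} and symmetry,
\begin{equation}\label{eq:mean}
\E\|X_n\|_2^2-nL^2=\frac{\gamma\,\E[S\phi(S)]+n\,\E[\zeta_1\phi(S)]}{\E[\phi(S)]}.
\end{equation}
Lemma \ref{lem:LLT} with $d=1$, summed over short intervals, gives
\[
\E[\phi(S)]\sim(2\pi vn)^{-1/2}\qquad\text{and}\qquad\E[S\phi(S)]\sim-(2\pi vn)^{-1/2}.
\]

For the remaining term let $\chi$ be the characteristic function of $\xi$. As $\xi$ has a density, $\sup_{|\theta|\ge1}|\chi(\theta)|<1$, and $|\chi(\theta)|\le e^{-c\theta^2}$ on $[-1,1]$. Put $\varepsilon:=n^{-2}$ and let $\phi_\varepsilon(x)$ be the average of $\phi$ over $[x-\varepsilon,x+\varepsilon]$, so that $|\phi-\phi_\varepsilon|\le\varepsilon+\one_{[-\varepsilon,\varepsilon]}$. By Esseen's concentration inequality \cite[Chapter III]{Pe}, a sum of $n-1$ independent copies of $\xi$ falls into any given interval of length $2\varepsilon$ with probability at most
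\[
C\varepsilon\int_{|\theta|\le1/\varepsilon}|\chi(\theta)|^{n-1}\,d\theta=O(\varepsilon).
\]
Conditioning on $Z_1$, we see that replacing $\phi$ by $\phi_\varepsilon$ changes $n\,\E[\zeta_1\phi(S)]$ by $O(1/n)$. By Fourier inversion,
\[
n\,\E[\zeta_1\phi_\varepsilon(S)]=\frac n{2\pi}\int_\R\frac{\sin(\varepsilon\theta)}{\varepsilon\theta\,(1-i\theta)}\,\E\big[\zeta e^{i\theta\xi}\big]\,\chi(\theta)^{n-1}\,d\theta.
\]
The range $|\theta|\ge1$ contributes $O(e^{-cn})$. Since $\E[\zeta]=\E[\zeta\xi]=0$, we have $\E[\zeta e^{i\theta\xi}]=-\frac{\theta^2}2\E[\zeta\xi^2]+O(|\theta|^3)$. Substituting $\theta=w/\sqrt n$ and using dominated convergence, we get
\[
n\,\E[\zeta_1\phi(S)]=-\frac{\E[\zeta\xi^2]}{4\pi\sqrt n}\int_\R w^2e^{-vw^2/2}\,dw+o(n^{-1/2})=-\frac{\E[\zeta\xi^2]}{2v\sqrt{2\pi vn}}+o(n^{-1/2}).
\]
Thus \eqref{eq:mean} tends to $\kappa$.

The body $B_n$ is invariant under permutations and sign changes of the coordinates. Hence $L_{B_n}^2=n^{-1}\vol_n(B_n)^{-2/n}\,\E\|X_n\|_2^2$, and the expansion of $L_{B_n}$ follows from \eqref{eq:vol}.

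Finally, centering at the mean changes $nt_n$ by $O(1)$ and $z_n$ by $O(n^{-1/2})$. This does not affect \eqref{eq:zone}. It does not affect Theorem \ref{thm:A} either: replacing $y$ by $yu'/u$ and using Lemma \ref{lem:G} (b) shows that $J_n(u')\sim J_n(u)$ whenever $u'\sim u\gg\sqrt n$.
\end{proof}

\section{The case of $\ell_p^n$ balls}\label{sec:lp}

Let $M(x)=|x|^p$ with $1\le p<\infty$, $p\ne2$, and let $R=1$. Then $\beta=1/p$, $v=p$ and $\Cov(|Z|^p,Z^2)=2L^2$, so that
\[
L^2=\frac{p^{2/p}\,\Gamma(3/p)}{\Gamma(1/p)},\qquad\sigma^2=\frac{p^{4/p}\,\Gamma(5/p)}{\Gamma(1/p)}-\Big(1+\frac4p\Big)L^4.
\]
For $p>2$ the moderate deviations are Gaussian throughout. Let $1\le p<2$. Then $G(y)=y^{p/2}$ for $y\ge1$, $\rho_n=n^{1/p}$, and $s(r)=s(1)+\frac1p\log r$. With $u=nt_n$, Theorems \ref{thm:A} and \ref{thm:B} give
\[
-\log\Pro\big[\|X_n\|_2^2\ge nL^2+u\big]\sim
\begin{cases}
\dfrac{u^2}{2\sigma^2n}&:\ \sqrt n\ll u\ll n^{\frac2{4-p}},\\[3mm]
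n^{\frac p{4-p}}\displaystyle\min_{0\le y\le a}\Big\{\frac{(a-y)^2}{2\sigma^2}+\frac{y^{p/2}}p\Big\}&:\ u\sim a\,n^{\frac2{4-p}},\ a>0,\\[3mm]
-\dfrac np\log\Big(1-\dfrac{u^{p/2}}n\Big)&:\ n^{\frac2{4-p}}\ll u\le(1-\varepsilon)n^{2/p}.
\end{cases}
\]
The first line is the range of \cite[Theorem D]{AP}, now with the optimal constant. For $u$ proportional to $n$, the last line recovers the large deviation rate of \cite{KPT1}. At $u=\rho_n^2-nL^2$ the probability vanishes while $J_n^*(u)$ is finite, so Theorem \ref{thm:B} (ii) does not extend to $\varepsilon=0$.

In the second range, the maximum defining $\Theta_n$ is attained at $x^2=\frac{4-2p}{4-p}\,u$. This gives $\Theta_n\to(a/a_p)^{2-p/2}$, where
\[
a_p:=\left(\frac{\sigma^2(4-p)}{2p}\Big(\frac{4-p}{4-2p}\Big)^{1-p/2}\right)^{\frac2{4-p}}.
\]
By Theorem \ref{thm:C}, the exact formula \eqref{eq:exact} holds for $a<a_p$ and fails by an exponential factor for $a>a_p$.

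For the cross-polytope we have $L^2=2$, $\Var[Z^2]=20$, and $\sigma^2=4$. The exponent $nt_n^2/40$ from \cite{AP} thus improves to $nt_n^2/8$. The Gaussian regime ends at $nt_n\sim54^{1/3}n^{2/3}$, which is the scale $z_n\asymp n^{1/6}$ in \eqref{eq:zone}.

\end{document}
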